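\documentclass[onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SNR}{{\sf SNR}}
\newcommand{\Cc}{{\sf C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tv}{{\bf t}}
\newcommand{\sv}{{\bf s}}
\newcommand{\Gm}{{\bf G}}
\newcommand{\Um}{{\bf U}}
\newcommand{\Ym}{{\bf Y}}
\newcommand{\Zm}{{\bf Z}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The High-SNR Capacity of Level-Constrained Signaling on Bandlimited Additive White Gaussian Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of the ideal low-pass Gaussian channel with a two-level input is determined at high signal-to-noise ratio (SNR). The capacity per unit bandwidth is $\log(4\,\SNR/\pi^2)+\SNR^{-\theta+o(1)}$, where $\theta=1/(2\sqrt2-1)$. The level constraint thus costs a factor of exactly $\pi^2/4$ in power, or 3.92 dB. Closed-form upper and lower bounds are given that hold at every SNR and meet at high SNR. The probabilistic temporal shaping (PTS) scheme of Mahvari, Kramer, and Shamai is shown to attain the limit they conjectured, and additional sign changes cannot improve this limit. The high-SNR power factor is also found for non-ideal low-pass filters.
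\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A transmitter that switches between two levels needs only a one-bit converter and can drive its amplifier in saturation. All information is then carried by the switching times. Ozarow, Wyner, and Ziv \cite{owz} asked how much rate this costs when the channel is bandlimited, and the answer has remained open even at high signal-to-noise ratio (SNR).

Mahvari, Kramer, and Shamai \cite{mks} recently introduced probabilistic temporal shaping (PTS), which optimizes the joint density of $N$ switching times in $N$ Nyquist intervals. They computed a power factor of $0.4039$ for $N=1000$ and conjectured the limit $4/\pi^2$. They also expected that more sign changes would give better schemes. The upper bound they quote is $0.9259$.

We prove that $4/\pi^2$ is the high-SNR power factor of the channel itself. Sec.~\ref{sec:problem} describes the model and the known bounds, and Sec.~\ref{sec:schemes} reviews PTS and the geometry that we need. Sec.~\ref{sec:main} contains our results. We first bound the capacity at every SNR, and then find the exponent of the second-order term by using random matrix theory. We next prove the conjecture of \cite{mks} and treat general low-pass filters. Sec.~\ref{sec:conclusion} lists open problems, and the appendices prove two technical lemmas.

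%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem Formulation}
\label{sec:problem}

A signal $x(t)=\pm\sqrt P$ passes through the filter $H(f)=1(|f|\le W)$ and is received in additive white Gaussian noise of two-sided spectral density $N_0/2$. Let $\SNR=P/(N_0W)$. We choose units so that $2W=1$ and $P=1$, write $\sigma^2=1/\SNR$, and use natural logarithms. A signal sent during $[0,T]$ gives the Nyquist-rate samples
\begin{align}
Y_i=\int_0^T x(t)\sinc(i-t)\,dt+\sigma G_i,\qquad i\in\mathbb Z
\label{eq:channel}
\end{align}
where $\sinc(t)=\sin(\pi t)/(\pi t)$ and the $G_i$ are independent standard Gaussians. The level-constrained capacity $C_L$ and the capacity per sample $c(\sigma)$ are defined by
\begin{align}
c(\sigma)=\frac{C_L}{2W}=\lim_{T\to\infty}\frac1T\sup I(X;\Ym)
\label{eq:capacity}
\end{align}
where the supremum is over all input distributions. Lemma~\ref{lem:periodic} below shows that the limit exists. The supremum is unchanged if we allow all signals with $|x(t)|\le1$, because rapid switching approximates their filtered versions arbitrarily well in energy \cite{owz}. We use this peak constraint from now on.

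Define the power factor $\gamma(\SNR)$ by
\begin{align*}
C_L/W=\log\big(1+\gamma(\SNR)\,\SNR\big).
\end{align*}
The average power constraint gives $\gamma\le1$. Peleg, Michaeli, and Shamai \cite{pms} improved the lower bound of \cite{owz} to $\gamma\ge0.2586$, and \cite{mks} raised it to $0.4039$. At high SNR, Shamai and Bar-David \cite{sbd} proved the upper bound $0.934$, and \cite[Thm.~1]{mks} records the refinement $0.9259$. Peleg and Shamai \cite{ps} studied the convex set of noise-free outputs and identified the central role of signals that switch no faster than the Nyquist rate. Their bounds rely on numerical evaluation and are 1.7 dB apart at high SNR.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coding Schemes and Geometric Bounds}
\label{sec:schemes}

The lower bounds in \cite{owz,pms,mks} use the entropy power inequality (EPI). If $\Zm$ is a noise-free output in $\R^N$ and $\Gm$ is an independent standard Gaussian vector, then
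\begin{align}
\frac1N I(\Zm;\Zm+\sigma\Gm)\ge\frac12\log\left(1+\frac{e^{2h(\Zm)/N}}{2\pi e\sigma^2}\right).
\label{eq:epi}
\end{align}
For PTS, $\Zm$ consists of the noise-free samples $1,\dots,N$. The switching times $0\le t_1<\dots<t_N\le N$ have a density proportional to $|\det(2\sinc(i-t_j))_{i,j}|$. It is shown in \cite{mks} that $h(\Zm)$ then equals
\begin{align}
h_N=\log\int_{0\le t_1<\dots<t_N\le N}\big|\det(2\sinc(i-t_j))_{i,j}\big|\,d\tv
\label{eq:hN}
\end{align}
and \cite[Thm.~2]{mks} expresses the integral as a Pfaffian. The conjecture is that $\gamma_N=e^{2h_N/N}/(2\pi e)$ tends to $4/\pi^2$.

A bound on $h(\Zm)$ does not by itself give a converse, because the block length grows before the noise vanishes. Jog and Anantharam \cite{ja} overcame this difficulty for a different input constraint by using intrinsic volumes, and we follow their lead. We need the following facts from \cite[Ch.~4--5]{schneider}.
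\begin{itemize}
\item The intrinsic volumes $V_n(K)$ of a convex body $K\subset\R^N$ are defined by $\vol(K+r\mathbb B)=\sum_{m=0}^N\omega_mr^mV_{N-m}(K)$. Here $\mathbb B$ is the unit ball and $\omega_m$ is the volume of the unit ball of $\R^m$. They are continuous in $K$, and $V_N(K)=\vol(K)$.
\item For a polytope, $V_n(K)$ is the sum over its $n$-dimensional faces of the volume of the face times its external angle. This angle is the standard Gaussian measure of the normal cone within the linear span of the cone.
\item A continuous curve $v:[0,T]\to\R^N$ generates the \emph{zonoid} $K=\{\int_0^Tx(t)v(t)\,dt:|x|\le1\}$. Let $J(t_1,\dots,t_n)$ be the $n$-dimensional volume of the parallelepiped spanned by $v(t_1),\dots,v(t_n)$. Then
\begin{align}
V_n(K)=\frac{2^n}{n!}\int_{[0,T]^n}J(\tv)\,d\tv.
\label{eq:zonoid}
\end{align}
\end{itemize}
The first fact gives Hadwiger's formula \cite{hadwiger} for the scaled Wills functional:
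\begin{align}
\Psi_K(\sigma):=\int_{\R^N}e^{-\dist(y,K)^2/(2\sigma^2)}dy
=\int_0^\infty\vol(K+\sigma r\mathbb B)\,re^{-r^2/2}dr
=\sum_{m=0}^N(2\pi\sigma^2)^{m/2}V_{N-m}(K).
\label{eq:wills}
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}
\label{sec:main}

\begin{theorem}
\label{thm:bounds}
For every $\SNR>0$, we have
\begin{align}
\log\left(1+\frac4{\pi^2}\SNR\right)\le\frac{C_L}W\le2\log\left(\sqrt{\frac{2e}\pi}+\frac2\pi\sqrt{\SNR}\right).
\label{eq:main}
\end{align}
The power factor $\gamma(\SNR)$ is non-increasing. It tends to $1$ as $\SNR\to0$ and to $4/\pi^2$ as $\SNR\to\infty$.
\end{theorem}

Thus $4/\pi^2$ is the largest constant power factor that is achievable at all SNRs. The upper bound in \eqref{eq:main} is below $\log(1+0.9259\,\SNR)$ from 11.2 dB on, and it gains 3.59 dB at high SNR. The low-SNR limit shows that upper bounds with a constant factor below one must be read as high-SNR statements.

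The two sides of \eqref{eq:main} exceed $\log(4\,\SNR/\pi^2)$ by terms of order $\SNR^{-1}$ and $\SNR^{-1/2}$. The true exponent lies strictly between these.

\begin{theorem}
\label{thm:second}
As $\SNR\to\infty$, we have
\begin{align*}
\frac{C_L}W=\log\left(\frac4{\pi^2}\SNR\right)+\SNR^{-\theta+o(1)},\qquad\theta=\frac1{2\sqrt2-1}\approx0.5469.
\end{align*}
\end{theorem}

We prepare the proofs by reducing the channel to a periodic one and by relating its output entropy to $\Psi_K$.

\subsection{A Periodic Channel}

Consider a channel $\Ym=Fx+\sigma\Gm$ with $|x|\le1$, where $F:L^2[0,T]\to\ell^2$ is a compact operator. If $F_1^*F_1\le F_2^*F_2$, then $F_1=UF_2$ for a contraction $U$. One can then simulate the first channel from the second by applying $U$ and adding independent Gaussian noise. Hence $\sup I(X;\Ym)$ depends on $F$ only through $A=F^*F$. We denote it by $\Cc(A)$ and have
\begin{align}
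A\le B\ \Rightarrow\ \Cc(A)\le\Cc(B),\qquad\Cc(A+B)\le\Cc(A)+\Cc(B).
\label{eq:order}
\end{align}
The second bound holds because $A+B$ describes two observations that are independent given the input.

\begin{lemma}
\label{lem:perturb}
Let $0\le A,B\le\Id$ be compact operators on $L^2[0,T]$. If $A-B$ is within $\epsilon$ in operator norm of an operator of rank at most $r$, where $r\ge1$, then
\begin{align*}
|\Cc(A)-\Cc(B)|\le\frac r2\log\left(1+\frac T{r\sigma^2}\right)+\frac{\epsilon T}{2\sigma^2}.
\end{align*}
In particular, for fixed $\sigma$ and $T\to\infty$, the Hilbert--Schmidt bound $\|A-B\|_{\rm HS}^2=o(T)$ implies $\Cc(A)-\Cc(B)=o(T)$.
\end{lemma}

\begin{proof}
The eigenvalues of $|A-B|$ are at most one, and at most $r$ of them exceed $\epsilon$. Thus $\pm(A-B)\le\Pi+R$, where $\Pi$ is a projection of rank $r$ and $R$ is compact with $0\le R\le\epsilon\,\Id$. Since $\|x\|^2\le T$, the Gaussian capacity formula bounds $\Cc(\Pi)$ and $\Cc(R)$ by the two stated terms. Now use \eqref{eq:order}. For the last claim, note that every fixed $\epsilon>0$ permits $r=o(T)$.
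\end{proof}

The channel \eqref{eq:channel} corresponds to the operator $A_T$ with kernel $\sinc(t-s)$ on $[0,T]^2$. For odd $N$ and $0\le t\le N$, define
\begin{align}
v(t)=\frac1{\sqrt N}\Big(1,\ \big(\sqrt2\cos(2\pi kt/N),\ \sqrt2\sin(2\pi kt/N)\big)_{k=1}^{(N-1)/2}\Big)\in\R^N.
\label{eq:v}
\end{align}
We have $|v(t)|=1$ and $\int_0^Nvv^{\sf T}dt=\Id$. The \emph{periodic channel} has $Fx=\int_0^Nx(t)v(t)\,dt$. Its noise-free outputs form the zonoid $K_N$ generated by $v$, and its operator $B_N$ is the projection with kernel $\sin(\pi(t-s))/(N\sin(\pi(t-s)/N))$. Appendix~\ref{app:periodic} proves the following comparison.

\begin{lemma}
\label{lem:periodic}
Let $L(T)=\log(2T(1+\sigma^{-2}))$. The limit \eqref{eq:capacity} exists, and for all odd $N$ and all $\sigma>0$ we have
\begin{align*}
\Cc(B_N)=Nc(\sigma)+O\big(L(N)^3\big)
\end{align*}
with an absolute implied constant.
\end{lemma}

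The volume of $K_N$ has a closed form. Let $\lambda$ be the uniform probability measure on the unit circle, and let $\Delta(z_1,\dots,z_n)=\prod_{i<j}|z_i-z_j|$. A unitary change of basis turns \eqref{eq:v} into a vector of complex exponentials. The Vandermonde formula then gives
\begin{align}
J(t_1,\dots,t_N)=N^{-N/2}\Delta(z_1,\dots,z_N),\qquad z_j=e^{2\pi\ii t_j/N}.
\label{eq:vandermonde}
\end{align}
Dyson's integral for the circular orthogonal ensemble is (see \cite[Ch.~4]{forrester})
\begin{align}
Q_n:=\int\Delta\,d\lambda^n=\frac{\Gamma(1+n/2)}{\Gamma(3/2)^n}.
\label{eq:dyson}
\end{align}
By \eqref{eq:zonoid} and Stirling's formula, we obtain
\begin{align}
\vol(K_N)=\frac{2^NN^{N/2}Q_N}{N!}=\frac{1+o(1)}{\sqrt2}\left(\frac{8e}\pi\right)^{N/2}.
\label{eq:volume}
\end{align}

\subsection{Output Entropy}

\begin{lemma}
\label{lem:entropy}
For every convex body $K\subset\R^N$, we have
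\begin{align*}
\log\Psi_K(\sigma)\le\sup_{\Zm\in K}h(\Zm+\sigma\Gm)\le\log\Psi_K(\sqrt e\,\sigma).
\end{align*}
\end{lemma}

For $N=1$, the upper bound is due to McKellips \cite{mckellips}. Mourtada's formula for the minimax regret \cite{mourtada} implies the bound $\log\Psi_K(\sigma)+N/2$, which loses half a nat per sample at high SNR. We avoid this loss by using the divergence of the projection onto a polytope, a device from constrained regression \cite{mw}. The lower bound uses the logarithmic Harnack inequality for the heat kernel; cf.\ \cite{bgl}.

\begin{proof}
Let $\Pi(y)$ be the point of $K$ closest to $y$, let $r(y)=y-\Pi(y)$, and write $\Ym=\Zm+\sigma\Gm$.

For the upper bound, we may assume that $K$ is a polytope by approximating it from outside. Let $m(y)$ be the codimension of the face whose relative interior contains $\Pi(y)$. The points $y$ belonging to one face form the orthogonal sum of its relative interior and its normal cone. Inside this region, the Jacobian of $r$ is an orthogonal projection of rank $m(y)$. Since $r$ is Lipschitz, Gaussian integration by parts gives
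\begin{align}
\sigma^2\,\E[m(\Ym)]=\E\langle\Ym-\Zm,r(\Ym)\rangle=\E|r(\Ym)|^2+\E\langle\Pi(\Ym)-\Zm,r(\Ym)\rangle\ge\E|r(\Ym)|^2
\label{eq:stein}
\end{align}
where the last step uses $\Zm\in K$ and convexity. Now let $\phi(y)=m(y)/2-|r(y)|^2/(2\sigma^2)$. Integrating face by face gives
\begin{align*}
\int e^{\phi(y)}dy=\sum_{m=0}^Ne^{m/2}(2\pi\sigma^2)^{m/2}V_{N-m}(K)=\Psi_K(\sqrt e\,\sigma).
\end{align*}
Informational divergence is non-negative, so $h(\Ym)\le\log\Psi_K(\sqrt e\,\sigma)-\E[\phi(\Ym)]$. By \eqref{eq:stein}, we have $\E[\phi(\Ym)]\ge0$.

For the lower bound, let $\Um$ have density $e^{-|r(y)|^2/(2\sigma^2)}/\Psi_K(\sigma)$ and choose $\Zm=\Pi(\Um)$. Let $q$ and $\varphi$ be the densities of $\Ym$ and $\sigma\Gm$. For all $y$ and $z$, Jensen's inequality gives
\begin{align*}
\log(q*\varphi)(y)=\log\E\left[q(z+\sigma\Gm)\frac{\varphi(z+\sigma\Gm-y)}{\varphi(\sigma\Gm)}\right]\ge\E[\log q(z+\sigma\Gm)]-\frac{|y-z|^2}{2\sigma^2}.
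\end{align*}
Average over $(y,z)=(\Um,\Zm)$. The left-hand side is then at most $-h(\Um)$, because $q*\varphi$ is a density. Hence $h(\Ym)\ge h(\Um)-\E|r(\Um)|^2/(2\sigma^2)=\log\Psi_K(\sigma)$.
\end{proof}

We next compare a zonoid with a cube. The case $m=N$ and $\mu=1$ is a volume bound of Ball \cite{ball}.

\begin{lemma}
\label{lem:cube}
Let $K\subset\R^N$ be generated by any continuous curve $v$ with $|v|\le1$ and $\int vv^{\sf T}dt\ge\mu\,\Id$, where $\mu>0$. Then
\begin{align*}
V_{N-m}(K)\le\binom Nm\frac{\vol(K)}{(2\mu)^m}\quad\text{for }0\le m\le N,\qquad
\Psi_K(\sqrt e\,\sigma)\le\vol(K)\left(1+\frac{\sqrt{2\pi e}\,\sigma}{2\mu}\right)^N.
\end{align*}
\end{lemma}

\begin{proof}
Let $n=N-m$ and fix $\tv=(t_1,\dots,t_n)$ with $J(\tv)>0$. Let $u(s)\in\R^m$ be the projection of $v(s)$ onto the orthogonal complement of $v(t_1),\dots,v(t_n)$, written in an orthonormal basis. For $\sv=(s_1,\dots,s_m)$, we have $J(\tv,\sv)=J(\tv)\,d(\sv)$ with $d(\sv)=|\det(u(s_1),\dots,u(s_m))|$. The Cauchy--Binet formula gives
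\begin{align}
\frac1{m!}\int d(\sv)^2\,d\sv=\det\int u(s)u(s)^{\sf T}ds\ge\mu^m.
\label{eq:cb}
\end{align}
Hadamard's inequality gives $d\le1$, and hence $d\ge d^2$. Thus $\int J(\tv,\sv)\,d\sv\ge m!\,\mu^mJ(\tv)$. Integrating over $\tv$ and using \eqref{eq:zonoid} proves the first claim. The second follows from \eqref{eq:wills} and the binomial theorem.
\end{proof}

\subsection{The Power Factor}

We prove Theorem~\ref{thm:bounds}. For the lower bound, apply \eqref{eq:epi} with $\Zm$ uniform on $K_N$. For the upper bound, apply Lemmas~\ref{lem:entropy} and \ref{lem:cube} with $\mu=1$. The result is
\begin{align*}
\frac12\log\left(1+\frac{\vol(K_N)^{2/N}}{2\pi e\sigma^2}\right)\le\frac{\Cc(B_N)}N\le\log\left(\vol(K_N)^{1/N}\left(\frac1{\sqrt{2\pi e}\,\sigma}+\frac12\right)\right).
\end{align*}
Letting $N\to\infty$ and using Lemma~\ref{lem:periodic} and \eqref{eq:volume} proves \eqref{eq:main}, and hence the high-SNR limit of $\gamma$.

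For $\sigma_1>\sigma$, the EPI gives
\begin{align*}
e^{2h(\Zm+\sigma_1\Gm)/N}\ge e^{2h(\Zm+\sigma\Gm)/N}+2\pi e(\sigma_1^2-\sigma^2).
\end{align*}
Taking suprema over $\Zm\in K_N$ and letting $N\to\infty$ shows that $\gamma=\sigma^2(e^{2c(\sigma)}-1)$ is non-decreasing in $\sigma$.

For low SNR, send independent uniform signs $X_j$ on consecutive intervals of length $\ell$. The response $u_j\in\ell^2$ to the $j$th rectangular pulse has energy $\ell\beta$, where $\beta=\int_{-\ell/2}^{\ell/2}\sinc^2(f)\,df$. The matched filter output $U_j=\langle\Ym,u_j\rangle$ satisfies $\E[X_jU_j]=\ell\beta$, and Bessel's inequality gives $\E[U_j^2]\le(\ell+\sigma^2)\ell\beta$. By the Pinsker and Cauchy--Schwarz inequalities,
\begin{align*}
I(X_j;U_j)\ge\frac12\E\big[\E[X_j|U_j]^2\big]\ge\frac{\ell\beta}{2(\ell+\sigma^2)}.
\end{align*}
The signs are independent, so $I(X;\Ym)\ge\sum_jI(X_j;U_j)$. Hence $\gamma\ge2\sigma^2c(\sigma)\ge\beta\sigma^2/(\ell+\sigma^2)$. Letting $\sigma\to\infty$ and then $\ell\to\infty$ gives $\gamma\to1$. This completes the proof.

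\subsection{The Second-Order Term}

We prove Theorem~\ref{thm:second}. Write $V_n=V_n(K_N)$ and $\Psi=\Psi_{K_N}$, and define
\begin{align*}
\delta(\sigma)=c(\sigma)-\log\frac2{\pi\sigma},\qquad\kappa=\sqrt2-\frac12.
\end{align*}
Since $\theta=1/(2\kappa)$, we must show that $\delta(\sigma)=\sigma^{1/\kappa+o(1)}$ as $\sigma\to0$. Lemmas~\ref{lem:periodic} and \ref{lem:entropy} and \eqref{eq:volume} give, for every odd $N$,
\begin{align}
\log\frac{\Psi(\sigma)}{V_N}-O\big(L(N)^3\big)\le N\delta(\sigma)\le\log\frac{\Psi(\sqrt e\,\sigma)}{V_N}+O\big(L(N)^3\big).
\label{eq:sandwich}
\end{align}

We now need finer estimates than Lemma~\ref{lem:cube}. Let $z_1,\dots,z_n$ have density $\Delta/Q_n$ with respect to $\lambda^n$, and define
\begin{align*}
p_n(z)=\prod_{j=1}^n(z-z_j),\qquad
D_{n,m}=\frac1{m!}\int\Delta(\zeta_1,\dots,\zeta_m)^2\prod_{i=1}^m|p_n(\zeta_i)|^2\,d\lambda^m(\zeta).
\end{align*}
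Let $n=N-m$. For the curve \eqref{eq:v}, the determinant in \eqref{eq:cb} equals one. Together with \eqref{eq:vandermonde}, this gives
\begin{align*}
J(\tv)^2=\frac1{m!}\int J(\tv,\sv)^2\,d\sv=N^{-n}\Delta(z_1,\dots,z_n)^2D_{n,m}.
\end{align*}
Thus $V_n=(2^nN^{n/2}Q_n/n!)\,\E\sqrt{D_{n,m}}$ by \eqref{eq:zonoid}. By \eqref{eq:dyson}, $Q_j/Q_{j-1}$ is within constant factors of $\sqrt j$, so that
\begin{align}
\frac{V_{N-m}}{V_N}=e^{O(m)}\,\E\sqrt{D_{N-m,m}},\qquad1\le m\le N/2.
\label{eq:ratio}
\end{align}
Appendix~\ref{app:poly} proves the following estimates.

\begin{lemma}
\label{lem:poly}
(a) We have $\E\sqrt{D_{n,1}}=O(n^\kappa)$.

(b) For every $\epsilon>0$ and all sufficiently large $n$, we have $\E\sqrt{D_{n,m}}\ge n^{(\kappa-\epsilon)m}$ for all $1\le m\le\log^4n$.
\end{lemma}

To bound $\delta$ from above, let $N$ be the smallest odd integer with $N\ge\sigma^{-1/\kappa}$. Then $V_{N-1}/V_N=O(1/\sigma)$ by \eqref{eq:ratio} and Lemma~\ref{lem:poly}(a). By the Brunn--Minkowski inequality, $\log\vol(K_N+r\mathbb B)$ is concave in $r$, and hence
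\begin{align*}
\vol(K_N+r\mathbb B)\le V_N\exp(2rV_{N-1}/V_N).
\end{align*}
The second integral in \eqref{eq:wills} now gives $\Psi(\sqrt e\,\sigma)=O(V_N)$, and \eqref{eq:sandwich} yields
\begin{align*}
\delta(\sigma)\le O\big(\sigma^{1/\kappa}\log^3(1/\sigma)\big).
\end{align*}

To bound $\delta$ from below, fix $0<\epsilon<\kappa/2$. Let $N$ be the smallest odd integer with $N\ge\sigma^{-1/(\kappa-2\epsilon)}$, and keep only the term $m=\lceil\log^3N\rceil$ of the sum in \eqref{eq:wills}. By \eqref{eq:ratio} and Lemma~\ref{lem:poly}(b),
\begin{align*}
\log\frac{\Psi(\sigma)}{V_N}\ge m\log(\sigma N^{\kappa-\epsilon})-O(m)\ge\epsilon\log^4N-O(\log^3N).
\end{align*}
Since $L(N)=O(\log N)$, the left-hand side of \eqref{eq:sandwich} tends to infinity. Thus $\delta(\sigma)\ge\sigma^{1/(\kappa-2\epsilon)}$ for small $\sigma$. As $\epsilon$ was arbitrary, Theorem~\ref{thm:second} follows.

\subsection{Optimality of PTS}

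We return to the non-periodic scheme of Sec.~\ref{sec:schemes}.

\begin{theorem}
\label{thm:pts}
For every $N$, PTS maximizes the entropy of the noise-free samples $1,\dots,N$ among all random signals on $[0,N]$ with $|x(t)|\le1$, regardless of their number of sign changes. Moreover, $\lim_{N\to\infty}\gamma_N=4/\pi^2$.
\end{theorem}

\begin{proof}
The samples lie in the zonoid $\tilde K_N$ generated by $\tilde v(t)=(\sinc(i-t))_{i=1}^N$, $0\le t\le N$. Comparing \eqref{eq:hN} with \eqref{eq:zonoid} shows that $h_N=\log\vol(\tilde K_N)$. No distribution on $\tilde K_N$ has larger entropy, which proves the first claim.

Let $\tilde A_N$ be the operator of the channel that keeps only $Y_1,\dots,Y_N$. Then $0\le A_N-\tilde A_N\le\Id$, so
\begin{align*}
\|A_N-\tilde A_N\|_{\rm HS}^2\le\tr(A_N-\tilde A_N)=\sum_{i=1}^N\int_{\R\setminus[0,N]}\sinc^2(i-t)\,dt=O(\log N).
\end{align*}
Lemma~\ref{lem:perturb} gives $\Cc(\tilde A_N)/N\to c(\sigma)$.

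We next check the conditions of Lemma~\ref{lem:cube}. We have $|\tilde v|\le1$. For a unit vector $a$, the function $f=\langle a,\tilde v\rangle$ satisfies $\|f\|=1$ and $\|f'\|\le\pi$ in $L^2(\R)$. Also, $a_i^2=f(i)^2\le\int_{i-1}^i(f^2+2|ff'|)\,dt$. Summing over $i$ gives $1\le(1+2\pi)(\int_0^Nf^2dt)^{1/2}$, so we may take $\mu=(1+2\pi)^{-2}$. Lemmas~\ref{lem:entropy} and \ref{lem:cube} now give
\begin{align*}
0\le\frac{\Cc(\tilde A_N)}N-\frac12\log\frac{\gamma_N}{\sigma^2}\le\log\left(1+\frac{\sqrt{2\pi e}\,\sigma}{2\mu}\right).
\end{align*}
Let $N\to\infty$, then let $\sigma\to0$, and use \eqref{eq:main}.
\end{proof}

\subsection{General Low-Pass Filters}

Replace the ideal filter by a real filter whose spectrum $H(f)$ is bounded and vanishes for $|f|>W$, and leave the noise unchanged.

\begin{theorem}
\label{thm:filter}
Suppose $\log|H(f)|$ is integrable on $[-W,W]$, and let
\begin{align*}
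\gamma_H=\frac4{\pi^2}\exp\left(\frac1{2W}\int_{-W}^W\log|H(f)|^2\,df\right).
\end{align*}
Then $C_L/W\ge\log(1+\gamma_H\SNR)$ at every SNR, and $C_L/W=\log(\gamma_H\SNR)+o(1)$ as $\SNR\to\infty$. This holds with either the lower or the upper limit in \eqref{eq:capacity}.
\end{theorem}

\begin{proof}
By scaling, assume $g=|H|^2\le1$. The supremum in \eqref{eq:capacity} is non-decreasing in $T$, so it suffices to consider odd $T=N$. For $|k|<N/2$, let $g_k$ be the mean of $g$ over $|f-k/N|\le1/(2N)$. The channel operator $A$ and its periodic version $B$ have the respective kernels
\begin{align*}
\int g(f)e^{2\pi\ii f(t-s)}df,\qquad\frac1N\sum_{|k|<N/2}g_ke^{2\pi\ii k(t-s)/N}.
\end{align*}
Both are linear in $g$ and have squared Hilbert--Schmidt norm at most $N\|g\|_2^2$. If $g$ is continuous on $\R$, then
\begin{align*}
\tr(AB)=\sum_kg_k\int g(f)\,N\sinc^2(Nf-k)\,df=N\|g\|_2^2+o(N)
\end{align*}
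and so $\|A-B\|_{\rm HS}^2=o(N)$. Approximation in $L^2$ extends this conclusion to all $g$. By Lemma~\ref{lem:perturb}, we may replace $A$ with $B$.

The zonoid of $B$ is generated by \eqref{eq:v} with the entries at frequency $k/N$ scaled by $\sqrt{g_k}$. Its volume is $\vol(K_N)\prod_k\sqrt{g_k}$. Jensen's inequality gives $N^{-1}\sum_k\log g_k\ge\int_{-1/2}^{1/2}\log g\,df$, and \eqref{eq:epi} proves the lower bound.

For the upper bound, replace $g$ by $\max(g,\mu)$ within the band, where $0<\mu<1$. This cannot decrease the capacity, by \eqref{eq:order}. Now $N^{-1}\sum_k\log g_k$ converges to $\int_{-1/2}^{1/2}\log g\,df$, because the local means converge in $L^2$ and the logarithm is Lipschitz on $[\mu,1]$. Apply Lemmas~\ref{lem:entropy} and \ref{lem:cube}, and let $N\to\infty$, $\sigma\to0$, and $\mu\to0$, in this order.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
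\label{sec:conclusion}

The power loss of two-level signaling on an ideal low-pass channel grows monotonically from 0 dB at low SNR to 3.92 dB at high SNR. PTS with one sign change per Nyquist interval attains the high-SNR limit, and the capacity exceeds its asymptote by $\SNR^{-\theta+o(1)}$ with $\theta=1/(2\sqrt2-1)$. We have not determined the sub-polynomial factor in this term, or the exact capacity at finite SNR.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendices
\section{Proof of Lemma~\ref{lem:periodic}}
\label{app:periodic}

We show that cutting or periodizing a block changes its operator by a term of nearly low rank. A similar decomposition is known for the discrete prolate matrix \cite{karnik}.

Let $T\ge1$ and consider a kernel on $[0,T]^2$ of the form
\begin{align}
\frac{\sin(\pi(t+s))}\pi\,\Phi(t+s),\qquad\Phi(u)=\int_0^\infty e^{-uy}g(y)\,dy,\qquad0\le g\le1.
\label{eq:kernel}
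\end{align}
We have $|\Phi^{(j)}(u)|/j!\le u^{-j-1}$, and the kernel is bounded by one in magnitude. Fix an integer $q\ge1$ and replace the kernel by zero for $t\le2^{-q}T$. The remaining values of $t$ form $q$ dyadic intervals $[\tau,2\tau]$. On each of them, replace $\Phi(t+s)$ by its Taylor polynomial in $t$ of degree $2q-1$ about $3\tau/2$. The pointwise error is at most $2^{-2q}/\tau\le2^{-q}/T$.

The sine factor has rank two, so the new kernel has rank at most $4q^2$. The Hilbert--Schmidt error is at most $2^{-q/2}T+2^{-q}$, which is at most $e^{-L(T)}$ for $q=\lceil4L(T)/\log2\rceil$. These bounds remain valid if we change the sign of the kernel, or reflect, translate, or restrict either variable. By Lemma~\ref{lem:perturb}, two operators between $0$ and $\Id$ that differ by two such kernels have capacities within $O(L(T)^3)$ of each other.

First cut $[0,T]$ into intervals of lengths $T_1$ and $T_2$. The difference $A_T-A_{T_1}\oplus A_{T_2}$ consists of two off-diagonal blocks. Each has the form \eqref{eq:kernel} with $g=1$ when the variables are measured from the cut. The capacities of parallel channels add, so $a(T)=\Cc(A_T)$ satisfies
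\begin{align}
|a(T_1+T_2)-a(T_1)-a(T_2)|=O\big(L(T_1+T_2)^3\big),\qquad T_1+T_2\ge1.
\label{eq:additive}
\end{align}
We apply Hyers' doubling argument \cite{hyers}. Summing \eqref{eq:additive} over successive doublings shows that $b(T)=\lim_j2^{-j}a(2^jT)$ exists for all $T>0$, and that $|a(T)-b(T)|=O(L(T)^3)$ for $T\ge1$. By \eqref{eq:additive}, $b$ is additive. It is also non-negative, and therefore linear. Thus the limit \eqref{eq:capacity} exists and $a(T)=Tc(\sigma)+O(L(T)^3)$.

It remains to compare $A_N$ with $B_N$. For $|u|<N$, the partial fraction expansion of the cosecant gives
\begin{align*}
\frac\pi{N\sin(\pi u/N)}-\frac1u=\sum_{j\ge1}(-1)^{j-1}\left(\frac1{jN-u}-\frac1{jN+u}\right)=\Phi(N-u)-\Phi(N+u)
\end{align*}
with $g(y)=1/(1+e^{-Ny})$. The kernel of $B_N-A_N$ is this expression times $\sin(\pi u)/\pi$, where $u=t-s$. Since $N-u=(N-t)+s$ and $N+u=t+(N-s)$, both terms have the form \eqref{eq:kernel} up to a sign and a reflection. Hence $\Cc(B_N)=a(N)+O(L(N)^3)$, which proves the lemma.

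%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{lem:poly}}
\label{app:poly}

The exponent $\kappa$ arises because the energy of $p_n$ is dominated by its highest peaks. This is the freezing phenomenon of \cite{fhk}; see \cite{cmn} for the maximum of $|p_n|$ and \cite{ln} for the associated multiplicative chaos. Part (b) needs many peaks that are evenly spread over the circle. We find them with the truncated second moment method of multiplicative chaos theory, as in \cite{berestycki}.

\subsection{Representation and Upper Bound}

We use the representation of Killip and Nenciu \cite{kn} in the form given in \cite[Sec.~2.1]{cmn}. Let $\eta,\alpha_1,\alpha_2,\dots$ be independent, rotationally invariant complex random variables, where $|\eta|=1$ and $|\alpha_j|^2$ has the $\mathrm{Beta}(1,j/2)$ distribution. For $|z|=1$, define
\begin{align}
b_1(z)=z,\qquad b_{j+1}(z)=z\,b_j(z)\,\frac{\overline{1-\alpha_jb_j(z)}}{1-\alpha_jb_j(z)},\qquad
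\xi_j(z)=\sum_{l<j}\log|1-\alpha_lb_l(z)|.
\label{eq:recursion}
\end{align}
Then the random function $|p_n(z)|$ on the unit circle has the same distribution as $e^{\xi_n(z)}|1-\eta b_n(z)|$, and we identify the two.

Let $\mathcal F_j$ be generated by $\alpha_1,\dots,\alpha_{j-1}$. The variable $b_j(z)$ is $\mathcal F_j$-measurable and has modulus one. For fixed $z$, the $j$th increment of $\xi$ is therefore independent of $\mathcal F_j$ and distributed as $\log|1-\alpha_j|$. We have $\E|\alpha_j|^2=2/(j+2)$ and $\E|\alpha_j|^4=O(j^{-2})$. For fixed $s>-1$, Parseval's identity gives
\begin{align*}
\E|1-\alpha_j|^s=\sum_{l\ge0}\binom{s/2}{l}^2\E|\alpha_j|^{2l}=1+\frac{s^2}{2j}+O(j^{-2})
\end{align*}
and hence
\begin{align}
\E\big[e^{s(\xi_l(z)-\xi_j(z))}\big]=(l/j)^{s^2/2}e^{O(1/j)},\qquad l\ge j\ge1.
\label{eq:onepoint}
\end{align}

To prove (a), take norms with respect to $\lambda$, so that $\sqrt{D_{n,1}}=\|p_n\|_2$, and let $s=\sqrt2$. We have $\|p_n\|_\infty\le\sqrt{n+1}\,\|p_n\|_2$ and $\|p_n\|_2^2\le\|p_n\|_s^s\|p_n\|_\infty^{2-s}$. It follows that $\|p_n\|_2\le(n+1)^{1/s-1/2}\|p_n\|_s$. Jensen's inequality and \eqref{eq:onepoint} give $\E\|p_n\|_s=O(n^{s/2})$. This proves (a), since $1/s-1/2+s/2=\kappa$.

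\subsection{A Two-Point Estimate}

Fix $1<a<\sqrt2$. Let $z\ne z'$ lie on the unit circle, let $d=|z-z'|$, and use primes for quantities evaluated at $z'$. We claim that
\begin{align}
\E\big[e^{a(\xi_n-\xi_j)+a(\xi_n'-\xi_j')}\,\big|\,\mathcal F_j\big]\le(n/j)^{a^2}e^{O(1/(jd))},\qquad n\ge j\ge1/d.
\label{eq:twopoint}
\end{align}
For $l\ge j$, let $R_l=b_l\overline{b_l'}$ and $F_l=|1-\alpha_lb_l|^a|1-\alpha_lb_l'|^a$. Parseval's identity for the bounded analytic function $\alpha\mapsto(1-\alpha b_l)^{a/2}(1-\alpha b_l')^{a/2}$ gives
\begin{align*}
\E[F_l|\mathcal F_l]=1+\frac{a^2}4|b_l+b_l'|^2\,\E|\alpha_l|^2+O(l^{-2})=1+\frac{a^2}l(1+\operatorname{Re}R_l)+O(l^{-2}).
\end{align*}
We cancel the oscillating term with the correction
\begin{align*}
u_l=\frac{a^2}l\operatorname{Re}\frac{R_l}{1-z\overline{z'}},\qquad|u_l|\le\frac{a^2}{ld}.
\end{align*}
The recursion \eqref{eq:recursion} gives $R_{l+1}=z\overline{z'}R_l\big(1+2\ii\operatorname{Im}(\alpha_l(b_l-b_l'))+O(|\alpha_l|^2)\big)$. The error term is uniform for $|\alpha_l|<1$, because $|R_{l+1}|=1$. Therefore
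\begin{align*}
u_{l+1}-u_l=-\frac{a^2}l\operatorname{Re}R_l+y_l,\qquad y_l=\frac{\chi_l(\alpha_l)+O(|\alpha_l|^2+1/l)}{ld}
\end{align*}
where $\chi_l$ is real-linear with bounded, $\mathcal F_l$-measurable coefficients. Since $ld\ge1$, the quantity $e^{y_l}-1$ has an expansion of the same form as $y_l$. Moreover, $F_l=1+O(|\alpha_l|)$ and $\E[\chi_l(\alpha_l)|\mathcal F_l]=0$. Thus $\E[F_l(e^{y_l}-1)|\mathcal F_l]=O(1/(l^2d))$, and
\begin{align*}
\E\big[F_l\,e^{u_{l+1}-u_l}\,\big|\,\mathcal F_l\big]\le\exp\big(a^2/l+O(1/(l^2d))\big).
\end{align*}
Iterating over $j\le l<n$ and using the bounds on $u_j$ and $u_n$ proves \eqref{eq:twopoint}.

\subsection{A Density on the Peaks}

Fix $0<\tau<1/2$ such that $\rho=a^2/2+a\tau<1$. Implied constants may depend on $a$ and $\tau$. For large $n$, define
\begin{align*}
k=\lceil e^{\sqrt{\log n}}\rceil,\qquad\epsilon_n=k^{-\tau^2/2},\qquad S_j=\xi_j-\xi_k,\qquad\Lambda=\E[e^{aS_n}]=(n/k)^{a^2/2}e^{O(1/k)}.
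\end{align*}
Let $\mathcal J$ consist of $n$ and those of the numbers $k,2k,4k,\dots$ that are below $n$. Let $\mathcal G(z)$ be the event that
\begin{align*}
\xi_k(z)\ge-\log k\qquad\text{and}\qquad|S_j(z)-a\log(j/k)|\le\tau\log j\quad\text{for all }j\in\mathcal J.
\end{align*}
Consider the random function $w(z)=\Lambda^{-1}e^{aS_n(z)}1(\mathcal G(z))$, which does not depend on $\eta$.

The mean $\E[w(z)]$ is the probability of $\mathcal G(z)$ under the measure tilted by $e^{aS_n(z)}/\Lambda$. Under this measure, the increments of $\xi(z)$ remain independent and $\xi_k(z)$ keeps its distribution. By \eqref{eq:onepoint} with $s=-1/2$, the first condition fails with probability $O(k^{-3/8})$. For $s=\pm\tau$, the tilted mean of $e^{sS_j}$ is $O((j/k)^{as+s^2/2})$, again by \eqref{eq:onepoint}. Chernoff's bound shows that the condition at $j$ fails with probability $O(j^{-\tau^2/2})$. Summing over $\mathcal J$ gives
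\begin{align}
\E[w(z)]=1-O(\epsilon_n).
\label{eq:first}
\end{align}

We next show that
\begin{align}
\E[w(z)w(z')]\le1+O(k^{-a^2/2}d^{-\rho})\le1+O(\epsilon_nd^{-\rho}).
\label{eq:second}
\end{align}
If $d\ge1/k$, drop both indicators and use \eqref{eq:twopoint} with $j=k$. This gives $1+O(1/(kd))$, which suffices because $a^2/2<\rho<1$. If $d<1/k$, let $j$ be the smallest element of $\mathcal J$ with $j\ge1/d$, or $j=n$ if there is none. In both cases $j\le2/d$. Of the two events, keep only the upper bound on $S_j(z)$. Condition on $\mathcal F_j$, use \eqref{eq:twopoint} if $j<n$, and then use \eqref{eq:onepoint} at $z'$. We obtain
\begin{align*}
\E[w(z)w(z')]\le O(1)\,\Lambda^{-2}\,(n/j)^{a^2}\cdot(j/k)^{a^2}j^{a\tau}\cdot(j/k)^{a^2/2}=O(k^{-a^2/2}j^\rho)
\end{align*}
which completes the proof of \eqref{eq:second}.

Define the mass and the logarithmic energy of $w$ by
\begin{align*}
M=\int w\,d\lambda,\qquad\mathcal E=\iint w(z)w(z')\log\frac1{|z-z'|}\,d\lambda^2=\sum_{l\ge1}\frac{|\hat w(l)|^2}l\ge0.
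\end{align*}
Since $\rho<1$, both $d^{-\rho}$ and $d^{-\rho}\log(2/d)$ are integrable. Thus \eqref{eq:first} and \eqref{eq:second} give $\E[(M-1)^2]=O(\epsilon_n)$. The kernel $\log(2/d)$ is non-negative and has mean $\log2$, so they also give
\begin{align*}
\E[\mathcal E]=\iint\E[w(z)w(z')]\log\frac2d\,d\lambda^2-\E[M^2]\log2\le\big(1-\E[M]^2\big)\log2+O(\epsilon_n)=O(\epsilon_n).
\end{align*}
Now $\epsilon_n\log^8n\to0$. By Markov's inequality, the event
\begin{align}
M\ge1/2\quad\text{and}\quad\mathcal E\le(\log n)^{-8}
\label{eq:event}
\end{align}
has probability at least $1/2$ for large $n$.

\subsection{Lower Bound}

Fix $\alpha_1,\dots,\alpha_{n-1}$ such that \eqref{eq:event} holds, and let $d\nu=(w/M)\,d\lambda$. Restrict the integral defining $D_{n,m}$ to $\{w>0\}^m$ and apply Jensen's inequality with the probability measure $\nu^m$. This gives
\begin{align}
\log D_{n,m}\ge-\log m!-m(m-1)\frac{\mathcal E}{M^2}+m\log M+m\int\log\frac{|p_n|^2}w\,d\nu.
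\label{eq:jensen}
\end{align}
The sum of the first three terms is at least $-o(m\log n)$, uniformly for $1\le m\le\log^4n$. Since $\log k=o(\log n)$, wherever $w>0$ we have
\begin{align*}
\log\frac{|p_n|^2}w&=2\xi_k+(2-a)S_n+\log\Lambda+2\log|1-\eta b_n|\\
&\ge(2\kappa'-o(1))\log n+2\log|1-\eta b_n|
\end{align*}
with $2\kappa'=(2-a)(a-\tau)+a^2/2$. The last logarithm has mean zero over $\eta$. Averaging \eqref{eq:jensen} over $\eta$ and using Jensen's inequality once more gives
\begin{align*}
\E_\eta\sqrt{D_{n,m}}\ge\exp\big(\tfrac12\E_\eta[\log D_{n,m}]\big)\ge n^{(\kappa'-o(1))m}
\end{align*}
on the event \eqref{eq:event}. Hence $\E\sqrt{D_{n,m}}\ge\frac12n^{(\kappa'-o(1))m}$. Finally, let $a\to\sqrt2$ and $\tau\to0$ while keeping $\rho<1$. Then $2\kappa'\to2\sqrt2-1=2\kappa$, which proves (b).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
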